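\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\pa}{\partial}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[A direct proof of a Harnack-type inequality]
{A direct proof of the Harnack-type inequality for a perturbed singular
Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the ``$\sup+C\inf$'' inequality of Bartolucci,
Cosentino and Wu for the equation
\[
 -\Delta v_n=(\epsilon_n^2+|x|^2)^{\al_n}V_n(x)e^{v_n}
 \qquad\text{in }\Omega\subset\R^2,
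\]
where $\al_n\to\al_\infty\in(-1,1)$. The proof integrates one differential
inequality for the mass of concentric discs, which we derive from the
isoperimetric inequality for plane curves. It uses no blow-up analysis and
gives an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain with $0\in\Omega$. We consider
the equations
\begin{equation}\label{eq}
 -\Delta v_n=(\epsilon_n^2+|x|^2)^{\al_n}V_n(x)e^{v_n}\qquad\text{in }\Omega,
\end{equation}
with parameters
\begin{equation}\label{par}
 \epsilon_n\to0^+,\qquad \al_n\to\al_\infty\in(-1,1),
\end{equation}
and potentials
\begin{equation}\label{pot}
 0<a\le V_n\le b<+\infty,\quad V_n\in C^0(\Omega),\quad
 V_n\to V\ \text{ locally uniformly in }\Omega .
\end{equation}
They arise in Onsager's mean field theory of flows with a fixed vortex
\cite{BCW1}. Solutions are distributional, with
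$e^{v_n}\in L^1_{\rm loc}(\Omega)$. By standard regularity (\cite{BM}) they
lie in $W^{2,p}_{\rm loc}(\Omega)$ for every finite $p$, hence in
$C^1(\Omega)$. We write $t^\pm=\max\{\pm t,0\}$.

For $\al_n\equiv0$, a bound on $\sup_Kv_n+C_1\inf_\Omega v_n$, with
$K\subset\Omega$ compact, was conjectured by Brezis and Merle \cite{BM} and
proved by Shafrir \cite{S}. Brezis, Li and Shafrir \cite{BLS} reached
$C_1=1$ for Lipschitz potentials, and Chen and Lin \cite{CL} did so under a
logarithmic modulus of continuity. For conical singularities
($\epsilon_n\equiv0$) see \cite{B,Cos,T} and the recent paper \cite{BC}.
For the perturbed weight no such bound holds in general when
$\al_\infty>1$ (\cite{LLTY}). In the range \eqref{par} it was obtained by
Bartolucci, Cosentino and Wu \cite[Theorem 1.1]{BCW}. We give a new proof of
their theorem, in the following explicit form.

\begin{theorem}\label{main}
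Assume \eqref{par} and \eqref{pot}. Let $K\subset\Omega$ be compact and let
\[
 C_1>\max\Big\{1,\frac{1+\al_\infty}{1-\al_\infty}\Big\}.
\]
There is a constant $C_2$ such that, for every $n$ and every solution $v_n$
of \eqref{eq},
\begin{equation}\label{supinf}
 \sup_K v_n+C_1\inf_\Omega v_n\le C_2 .
\end{equation}
For $n\ge n_0$, with $n_0$ independent of the solutions, one can take
\begin{equation}\label{C2}
 C_2=(1+C_1)\log\frac{48L}{aR^4},\qquad
 L=2\big(1+(\diam\Omega)^2\big)^{\al_\infty^-},
\end{equation}
where $R\in(0,1]$ depends only on $C_1$, $\al_\infty$, $a$,
$\dist(K,\pa\Omega)$ and the modulus of continuity of $V$ near $K$.
\end{theorem}

The last sentence makes precise the dependence of $C_2$ stated in
\cite{BCW}: $\Omega$ and $C_1$ are fixed, the modulus of continuity is taken
on a neighborhood of $K$, and a constant determined by the limits $V$ and
$\al_\infty$ applies to large $n$. Examples \ref{ex1} and \ref{ex2} show
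that the statement has to be read in this way.

The proof in \cite{BCW}, the only one we know of, is by contradiction. It
separates three blow-up regimes, first to prove a minimal mass lemma and
then again in the main argument. It relies on the concentration-compactness
theory of \cite{BM,LS}, on classification and mass bounds for entire
solutions, and on the known inequality away from the origin. The later
paper \cite{BCW2} reaches the endpoint coefficient for positive exponents by
moving planes. It assumes bounded mass, bounded boundary oscillation and
$C^1$ convergence of the potentials, so it does not cover
Theorem \ref{main}.

Our proof uses none of these tools. We fix one solution and an arbitrary
point $x_0$, let $m(r)$ be the (suitably normalized) mass of $B_r(x_0)$, and
put
\[
 \Phi(r)=\exp\int_0^r\frac{m(s)}{4\pi s}\,ds .
\]
The circular means of the solution decrease essentially like $-2\log\Phi$,
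so it suffices to bound $\Phi$ from below. The Alexandrov--Bol inequality
says that $\Phi$ is a convex function of $r^2$, up to an explicit correction
when the exponent is negative. The lower bound follows by integration. The
relative sizes of $\epsilon_n$, $|x_0|$ and the concentration scale play no
role.

The tools are classical. The Alexandrov--Bol inequality and its proof by
level sets are found in Bandle \cite{Ba} and Suzuki \cite{Su}, and in much
greater generality in \cite{BCa}. Applying it on concentric discs is the
idea behind Suzuki's mean value inequality \cite{Su}. Isoperimetric
arguments and circular means were already combined in Shafrir's proof
\cite{S}, and isoperimetry is also central in \cite{CL,Cos}. What we add is
the treatment of the weight in Proposition \ref{prop}, which is uniform in
$\epsilon_n$ and $x_0$ and gives the whole range of $C_1$.

Section \ref{sec2} proves the isoperimetric lemma and Section \ref{sec3}
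proves Theorem \ref{main}. Section \ref{sec4}, which is not needed for that
proof, treats the endpoint value of $C_1$ for Dini continuous potentials and
contains the two examples. The appendix recalls Carleman's inequality with
its proof.

\section{An Isoperimetric Lemma}\label{sec2}

We need the Alexandrov--Bol inequality only in the following weak form, on
round discs.

\begin{lemma}\label{bol}
Let $B$ be a disc of radius $r$. Let $w\in W^{2,2}(B)$ satisfy
$-\Delta w\le e^w+g$, where $0\le g\in L^1(B)$. Put $m=\int_Be^w$ and
$\kappa=\int_Bg$. Then
\begin{equation}\label{bolineq}
 2\pi r\int_{\pa B}e^w\,d\sigma\ \ge\ m\Big(4\pi-\kappa-\frac m2\Big).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat the smallest admissible $g$, namely
$g=(-\Delta w-e^w)^+$. Both sides of \eqref{bolineq} are then continuous
functions of $w\in W^{2,2}(B)\subset C^0(\overline B)$, so we may assume
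$w\in C^\infty(\overline B)$.

Let $H$ be harmonic in $B$ with $H=w$ on $\pa B$, and let $u=w-H$. For $t>0$
put
\[
 \omega_t=\{u>t\}\Subset B,\qquad \mu(t)=\int_{\omega_t}e^w\le m .
\]
By Sard's theorem, the regular values of $u$ form an open subset of
$(0,\infty)$ of full measure. At such a value $t$, the coarea formula and
the divergence theorem give
\[
 -\mu'(t)=e^t\int_{\pa\omega_t}\frac{e^H}{|\nabla u|}\,d\sigma,\qquad
 \int_{\pa\omega_t}|\nabla u|\,d\sigma=-\int_{\omega_t}\Delta w
 \le\mu(t)+\kappa .
\]
By Lemma \ref{carleman} and the Cauchy--Schwarz inequality,
\[
 4\pi e^t\int_{\omega_t}e^H
 \le e^t\Big(\int_{\pa\omega_t}e^{H/2}\,d\sigma\Big)^2
 \le-\mu'(\mu+\kappa)=-\Big(\frac{\mu^2}2+\kappa\mu\Big)' .
\]
The function $\mu^2/2+\kappa\mu$ is nonnegative and nonincreasing. Hence
integration in $t$ yields
\[
 \frac{m^2}2+\kappa m\ge4\pi\int_0^\infty e^t\int_{\omega_t}e^H\,dx\,dt
 =4\pi\int_B(e^u-1)^+e^H\ge4\pi m-4\pi\int_Be^H .
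\]
Finally, $e^H$ is subharmonic, so its circular means are nondecreasing in
the radius. Thus $\int_Be^H\le\frac r2\int_{\pa B}e^w\,d\sigma$, and
\eqref{bolineq} follows.
\end{proof}

\section{The ``Sup + C Inf'' estimate}\label{sec3}

We first estimate a single solution. Fix $x_0\in\R^2$, $\epsilon>0$ and
$\al\in(-1,1)$, and write
\[
 B_r=B_r(x_0),\qquad h(x)=(\epsilon^2+|x|^2)^\al .
\]
Let $\bar f(r)$ denote the mean of $f$ on $\pa B_r$. By the divergence
theorem,
\begin{equation}\label{mean}
 2\pi r\bar f'(r)=\int_{B_r}\Delta f .
\end{equation}

\begin{proposition}\label{prop}
Let $v\in W^{2,2}(B_R)\cap C^1(\overline B_R)$ solve $-\Delta v=hWe^v$,
where $\theta b_0\le W\le b_0$ for some constants $\theta,b_0>0$. Let
$L\ge1$, and if $\al\le0$ assume that $h\ge1/L$ in $B_R$. Then
\begin{equation}\label{local}
 v(x_0)-\inf_{B_R}v\ \ge\ 4\theta\log\frac R\delta,
 \qquad\text{where}\quad
 \delta^{2(1+\al^+)}=\frac{48L}{b_0\,e^{v(x_0)}} .
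\end{equation}
\end{proposition}

\begin{proof}
Put $M=v(x_0)$ and, for $0\le r\le R$,
\[
 m(r)=b_0\int_{B_r}he^v,\qquad
 \Phi(r)=\exp\int_0^r\frac{m(s)}{4\pi s}\,ds .
\]
The function $\Phi$ is increasing and $\Phi(0)=1$. By \eqref{mean} we have
$\theta m\le-2\pi r\bar v'\le m$, and therefore
\begin{equation}\label{drop}
 2\theta\log\Phi(r)\le M-\bar v(r)\le2\log\Phi(r).
\end{equation}
Since $\bar v(R)\ge\inf_{B_R}v$, it remains to prove that
\begin{equation}\label{goal}
 \Phi(R)\ge R^2/\delta^2 .
\end{equation}

Let $\ell=\log h$. Its Laplacian
$\Delta\ell=4\al\epsilon^2(\epsilon^2+|x|^2)^{-2}$ has the sign of $\al$.
The function $w=v+\ell+\log b_0$ satisfies
\[
 -\Delta w\le e^w+(\Delta\ell)^-,\qquad
 \int_{B_r}e^w=m(r),\qquad \int_{\pa B_r}e^w\,d\sigma=m'(r).
\]
We apply Lemma \ref{bol} on $B_r$ and divide by $2\pi r\,m(r)$. Since
$\Phi'/r=m\Phi/(4\pi r^2)$, the result is
\begin{equation}\label{key}
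 \frac{d}{dr}\log\frac{\Phi'(r)}r=\frac{m'}m+\frac m{4\pi r}-\frac2r
 \ \ge\ -\frac1{2\pi r}\int_{B_r}(\Delta\ell)^- .
\end{equation}

\smallskip
\noindent\emph{Case (I): $\al\le0$.}
By \eqref{mean}, the right hand side of \eqref{key} equals $\bar\ell'(r)$.
So $e^{-\bar\ell}\,\Phi'/r$ is nondecreasing, and its limit as $r\to0$ is
$b_0e^M/4$. Since $e^{\bar\ell}\ge1/L$, we get $\Phi'(r)\ge b_0e^Mr/(4L)$.
Hence $\Phi(R)\ge b_0e^MR^2/(8L)$, which implies \eqref{goal}.

\smallskip
\noindent\emph{Case (II): $\al>0$.}
Since $\Phi\ge1$, we may assume $\delta<R$. The right hand side of
\eqref{key} vanishes, so $\Phi'/r$ is nondecreasing. Thus $\Phi$ is a convex
function of $r^2$, and
\[
 \frac{\Phi(R)-1}{R^2}\ge\frac{\Phi(\delta)-1}{\delta^2}.
\]
It is therefore enough to show that $\Phi(\delta)\ge2$. The mean of
$\log|x|$ on $\pa B_s$ is $\log\max\{s,|x_0|\}$, so
$\bar\ell(s)\ge2\al\log s$. By Jensen's inequality and the second inequality
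in \eqref{drop},
\[
 m(r)\ge2\pi b_0\int_0^r s\,e^{\bar\ell(s)+\bar v(s)}\,ds
 \ge\frac{\pi b_0e^M}{1+\al}\,\frac{r^{2+2\al}}{\Phi(r)^2}.
\]
We insert this into $(\Phi^2)'=m\Phi^2/(2\pi r)$ and integrate. As $\al<1$,
\[
 \Phi(\delta)^2\ge1+\frac{b_0e^M\delta^{2+2\al}}{4(1+\al)^2}
 =1+\frac{12L}{(1+\al)^2}\ge4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
 \theta_n=\tfrac12(1+\al_n^+)\big(1+\tfrac1{C_1}\big).
\]
The assumption on $C_1$ says exactly that $\theta_\infty:=\lim\theta_n<1$.
Choose $0<R\le\min\{1,\frac12\dist(K,\pa\Omega)\}$ such that
$\osc_{B_R(x_0)}V\le\frac a2(1-\theta_\infty)$ for all $x_0\in K$, and let
$L$ be as in \eqref{C2}. By \eqref{par} and \eqref{pot} there is $n_0$ such
that, for all $n\ge n_0$ and $x_0\in K$,
\[
 |\al_n|<1,\qquad
 \sup_\Omega\,(\epsilon_n^2+|x|^2)^{\al_n^-}\le L,\qquad
 \osc_{B_R(x_0)}V_n\le a(1-\theta_n).
\]
Fix such $n$ and $x_0$, and let $b_0=\sup_{B_R(x_0)}V_n\ge a$. Then
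$\theta_nb_0\le V_n\le b_0$ in $B_R(x_0)$. Since $R^{2(1+\al_n^+)}\ge R^4$,
Proposition \ref{prop} gives
\[
 v_n(x_0)-\inf_\Omega v_n\ge4\theta_n\log\frac R\delta
 \ge\Big(1+\frac1{C_1}\Big)\Big(v_n(x_0)-\log\frac{48L}{aR^4}\Big).
\]
Multiplying by $C_1$ and rearranging, we obtain \eqref{supinf} with the
constant \eqref{C2}.

For each of the finitely many $n<n_0$, we apply what was just proved to the
constant sequence with exponent $0$ and potential
$(\epsilon_n^2+|x|^2)^{\al_n}V_n$. This is allowed because $C_1>1$. After
enlarging $C_2$, \eqref{supinf} holds for every $n$.
\end{proof}

\section{The endpoint value of $C_1$ and the dependence of $C_2$}\label{sec4}

It was asked in \cite{BCW} whether the endpoint value of $C_1$ is admissible
under stronger assumptions. For a constant potential this is the case
$\theta=1$ of Proposition \ref{prop}. The same argument covers Dini
continuous potentials, without the mass and boundary assumptions of
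\cite{BCW2}.

\begin{proposition}\label{dini}
Let $R\le1$, and let $h$ and $L$ be as in Proposition \ref{prop}. Let
$v\in W^{2,2}(B_R)\cap C^1(\overline B_R)$ solve $-\Delta v=hWe^v$, where
$W\in C^0(\overline B_R)$, $W\ge a>0$ and
$I:=\int_0^R(\osc_{B_r}W)\frac{dr}r<\infty$. Then, with
$C_1=\max\{1,\frac{1+\al}{1-\al}\}$,
\[
 v(x_0)+C_1\inf_{B_R}v\le(1+C_1)\log\frac{48L}{aR^4}+\frac{4C_1I}a .
\]
\end{proposition}

\begin{proof}
Define $\delta$ by \eqref{local} with $a$ in place of $b_0$, and put
\begin{gather*}
 \beta(r)=\max_{\overline B_r}W,\qquad
 \theta(r)=\frac1{\beta(r)}\min_{\overline B_r}W,\\
 A(r)=\int_{B_r}he^v,\qquad
 \Phi(r)=\exp\int_0^r\frac{\beta(s)A(s)}{4\pi s}\,ds .
\end{gather*}
By \eqref{mean}, $2\theta(\log\Phi)'\le-\bar v'\le2(\log\Phi)'$, so the
second inequality in \eqref{drop} still holds. Lemma \ref{bol}, applied on
$B_r$ to $v+\ell+\log\beta(r)$, bounds $(\log(A\Phi/r^2))'$ from below by
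the right hand side of \eqref{key}. Now $\Phi'/r=\beta A\Phi/(4\pi r^2)$,
and $\beta\ge a$ is nondecreasing. Hence the monotonicity statements and
the lower bounds in Cases (I) and (II) remain valid with $a$ in place of
$b_0$. Applied on each $B_r$, they give
\[
 E(r):=\log\Phi(r)-2\big(\log(r/\delta)\big)^+\ge0,\qquad 0<r\le R .
\]
Since $E(0)=0$ and $\theta>0$ is nonincreasing,
$\int_0^R\theta E'\,dr=\theta(R)E(R)-\int_0^RE\,d\theta\ge0$. Also
$1-\theta(r)\le a^{-1}\osc_{B_r}W$. Therefore
\[
 v(x_0)-\inf_{B_R}v\ge2\int_0^R\theta\,(\log\Phi)'\,dr
 \ge4\int_{\min\{\delta,R\}}^R\theta\,\frac{dr}r
 \ge4\log\frac R\delta-\frac{4I}a .
\]
As $2/(1+\al^+)=1+1/C_1$, the claim follows by rearranging as before.
\end{proof}

We now justify the conventions on $C_2$ stated after Theorem \ref{main}.

\begin{example}\label{ex1}
Let $\al_n\equiv0$, $\Omega=B_1(0)$, $K=\{0\}$ and $C_1=\frac32$. For
$\lambda\ge1$ put $s=(1+\lambda^2|x|^2)^{1/2}$ and
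$U_\lambda=2\log\lambda-3\log(1+s)$. Then
\[
 -\Delta U_\lambda=3(1+1/s)^3e^{U_\lambda},\qquad
 U_\lambda(0)+\tfrac32\inf_\Omega U_\lambda=\tfrac12\log\lambda+O(1),
\]
and the potential takes values in $[3,24]$. The constant sequences
$v_n=U_\lambda$ show that the modulus of continuity of $V$ on $K$ alone does
not control $C_2$. The sequences $v_1=U_\lambda$, $v_n=U_1$ for $n\ge2$,
show that a constant determined by the limit data cannot serve for all $n$.
\end{example}

\begin{example}\label{ex2}
Let $\al_n\equiv-\frac12$, $\Omega=(-1,T+1)\times(-1,1)$ and $K=\{(T,0)\}$
with $T>0$, so that $\dist(K,\pa\Omega)=1$. Put
$\rho_n=(\epsilon_n^2+|x|^2)^{1/2}$ and
\[
 v_n=\log|x+(2,0)|+x_1-\tfrac12x_2^2-\rho_n
 +\epsilon_n\log(\epsilon_n+\rho_n).
\]
Then $-\Delta v_n=1+1/\rho_n$, which is \eqref{eq} with
\[
 V_n=(1+\rho_n)e^{-v_n}\longrightarrow
 V=\frac{1+|x|}{|x+(2,0)|}\,e^{|x|-x_1+x_2^2/2}
 \quad\text{uniformly in }\Omega .
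\]
Here $\frac12\le V\le2e^3$, and $V$ is Lipschitz uniformly in $T$. However,
$\lim_n\inf_\Omega v_n\ge-3$ and $\lim_nv_n(T,0)=\log(T+2)$. So for negative
$\al_\infty$ the dependence of $C_2$ on the size of $\Omega$ cannot be
dropped in general.
\end{example}

\section{Appendix: A known result}

The following inequality goes back to Carleman \cite{Ca}. The proof is
Hurwitz's proof of the isoperimetric inequality \cite{H}.

\begin{lemma}\label{carleman}
Let $H$ be harmonic in a disc $B$, and let $\omega\Subset B$ be an open set
with smooth boundary. Then
\[
 4\pi\int_\omega e^H\le\Big(\int_{\pa\omega}e^{H/2}\,d\sigma\Big)^2 .
\]
\end{lemma}

\begin{proof}
Choose $F$ holomorphic in $B$ with $|F'|=e^{H/2}$. Let $\Gamma_j$ be the
components of $\pa\omega$, with the boundary orientation, and let
$l_j=\int_{\Gamma_j}e^{H/2}\,d\sigma$. The closed curve $F\circ\Gamma_j$,
which need not be simple, has length $l_j$. Parametrize it with constant
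speed as $\sum_{k\in\mathbb Z}c_ke^{iks}$, $0\le s\le2\pi$. By Parseval's
identity,
\[
 \frac1{2i}\int_{\Gamma_j}\overline F\,dF=\pi\sum_kk|c_k|^2
 \le\pi\sum_kk^2|c_k|^2=\frac{l_j^2}{4\pi},
\]
where $\overline F$ is the complex conjugate of $F$. By Stokes' theorem the
left hand sides add up to $\int_\omega|F'|^2=\int_\omega e^H$. The claim
follows from $\sum_jl_j^2\le(\sum_jl_j)^2$.
\end{proof}

\end{document}
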